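\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{\textbf{Fair Division with little money:}\\
\textbf{almost linear transfers eliminate envy}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We divide indivisible objects among $n$ agents and use cash to remove envy.
Utilities are linear in money, and one object changes the value of a share by
at most one dollar. They need not be additive, monotone or of constant sign.

For every $n$ there is an envy free allocation whose balanced transfers add up
to $O(n\log ^{\ast }n)$ in absolute value, where $\log ^{\ast }$ is the
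iterated logarithm. This is optimal up to the factor $\log ^{\ast }n$. When
the objects are bads, the same bound holds for subsidies.

If every agent's MinMax utility is at least a constant times
$n\log ^{\ast }n$, a \textit{constant} subsidy per agent is enough. Whether
this is true for goods without that assumption remains open.
\end{abstract}

\section{Introduction}

Bogomolnaia and Moulin \cite{BM} study the division of indivisible goods when
the externalities across goods are arbitrary and money is available in
unlimited amounts. In that model every partition of the goods can be assigned
and priced so as to be envy free, and each agent then gets at least her MinMax
guarantee. The payments, however, can be as large as the shares themselves. An
heir who cannot raise such a sum gains little from knowing that the outcome is
fair.

So we ask how much money fairness really needs, taking as our dollar the
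largest marginal utility of a single object. With additive utilities, one
dollar per agent is enough \cite{BDNSV}, \cite{LMS}. With general monotone
utilities the best known total is $O(n\log n)$ for goods \cite{DMS} and
$O(n^{3/2}\sqrt{\log n})$ for bads \cite{DS}. The only known lower bounds are
linear. The difficulty is that small envies add up.\smallskip

\textbf{Example 0} \textit{Agent }$i$\textit{\ holds the share }$S_{i}$\textit{.
For }$i\geq 2$\textit{\ she values }$S_{i-1}$\textit{\ one dollar above
}$S_{i}$\textit{. Each agent values the shares with a larger index so far below
her own that no reassignment can be envy free.}\smallskip

The cash paid to $i$ must exceed that paid to $i-1$ by a dollar, so the
transfers total at least of the order of $n^{2}$. It is therefore not enough to
make each envy small. We make the \textit{sum} of all envies bounded.

To this end we single out one agent, the \textit{joker}, and construct disjoint
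shares between which she is almost indifferent. At suitable bounded prices,
every other agent holds a share that is best for her up to $\frac{1}{n}$. Some
objects are left over, and we add them to the joker's share. Whoever outbids
the others for the enlarged share takes it, and the joker takes the share this
agent leaves behind. No chain as in Example 0 can form.

The cost of this scheme is the number of leftover objects, and most of our work
goes into keeping it at $O(n\log ^{\ast }n)$. With a second joker, and shares
of large enough value, we can also tune the price of the exceptional share.
Then \textit{all} payments are bounded by a constant.

\paragraph{Contents}

Section 2 reviews the literature and section 3 has the basic definitions.
Section 4 states our two results: Theorems 1 and 2.

The usual topological arguments permute the $n$ shares, and for this reason
need $n$ to be a prime power. In section 5 we place the shares on a
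\textit{wheel}, and use rotations of a large prime order unrelated to $n$.
Section 6 is the heart of the paper. We sort the agents into about
$\log ^{\ast }n$ tiers, each absorbing the errors of the one before, and obtain
an exact matching of agents to shares: Propositions 1 and 2. Section 7 derives
the two theorems, and section 8 concludes. The Appendix (section 9) proves four
technical lemmas.

\section{Relevant literature}

Envy Freeness with money was first studied when each agent receives one object
\cite{Sv}, \cite{ADG}, \cite{Ar}. Halpern and Shah \cite{HS} asked how large a
subsidy is needed with many objects. One dollar per agent suffices for additive
goods \cite{BDNSV}, for additive mixtures of goods and bads \cite{LMS}, and when
all marginal utilities are $0$ or $1$ \cite{BKNS}. The corresponding question
for balanced transfers is raised in \cite{NSV}.

For monotone goods the first bounds on the total were quadratic
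\cite{BDNSV}, \cite{Ka}. Dupr\'{e} la Tour and Fujii \cite{DF} obtained
$O(n^{3/2}\sqrt{\log n})$ for arbitrary utilities when $n$ is a prime power.
Dupr\'{e} la Tour and Suzuki \cite{DS} proved the same bound for all $n$ when
utilities are all non negative or all non positive, and left open the case of
mixed signs. The best result for monotone goods is a subsidy of $2+5\log _{2}n$
per agent, computed in polynomial time by Dupr\'{e} la Tour, Mackenzie and
Suzuki \cite{DMS}, who ask whether a constant suffices.

For balanced transfers, and for subsidies with bads, Theorem 1 improves all
these bounds on non additive utilities. Theorem 2 answers the question of
\cite{DMS} when shares are large. We do not improve their bound on
\textit{subsidies} for goods when shares are small.

We borrow several ideas. Cutting a line of objects and labelling the pieces by
$\Z_{p}$ comes from Alon's necklace theorem \cite{Al}. Arguments of this kind
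are applied to non additive utilities in \cite{DF} and \cite{DI}, with a prime
power number of shares; for connected cake cutting that restriction cannot in
general be dropped \cite{AK}. Equalising one more function, to turn an average
bound into a uniform one, is the constraint method of \cite{BFZ}. Passing from
fractional demands to a matching goes back to Gale \cite{Ga}, and matchings
that leave any desired share to a last agent appear in \cite{Wo}, \cite{As}.
Lemma 1 is the longest path argument of \cite{Ar}, \cite{HS}, used in the same
way in \cite{BDNSV}, \cite{Ka}. Lemma 4 is a classical estimate for powers of
the Fej\'{e}r kernel.

\section{Basic definitions and notation}

\paragraph{Objects and utilities}

The objects in $A=\{1,\cdots ,m\}$ must \textbf{all} be distributed among the
$n\geq 2$ agents in $N$. An $n$-partition of $A$ may have empty shares. The
domain $\mathcal{L}$ contains all functions $u:2^{A}\rightarrow \R$ such that
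\begin{equation*}
u(\varnothing )=0\text{ \ and \ }|u(S\cup a)-u(S)|\leq 1\text{ for all }S,a
\end{equation*}
The objects are \textit{goods} if all utilities increase weakly with inclusion,
and \textit{bads} if they all decrease weakly.

\paragraph{Money and envy}

An \textit{allocation} $(\pi ,t)$ is a partition $\pi =\{S_{i}\}_{N}$ of $A$ and
a cash vector $t\in \R^{N}$. Agent $i$'s \textit{envy} is
\begin{equation*}
\max_{k\in N}\{u_{i}(S_{k})+t_{k}\}-(u_{i}(S_{i})+t_{i})
\end{equation*}
and the allocation is \textit{envy free} if all envies are zero. We call $t$ a
vector of \textit{balanced transfers} if $\sum_{N}t_{i}=0$, and of
\textit{subsidies} if $t\geq 0$. Adding a constant to all coordinates of $t$
does not affect envy.

\begin{lemma}
If the envies at an allocation sum to at most $\varepsilon $, we can make it
envy free by raising the cash attached to each share by an amount in
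$[0,\varepsilon ]$ and reassigning the shares.
\end{lemma}

\begin{proof}
Let $\rho _{i}(k)\geq 0$ be what $i$ loses by taking $(S_{k},t_{k})$ rather than
her best pair. Choose an assignment with the smallest total loss and relabel so
that $i$ holds $S_{i}$; then $\sum_{N}\rho _{i}(i)\leq \varepsilon $. Give the
arc $i\rightarrow k$ the weight $\rho _{i}(i)-\rho _{i}(k)$. No cycle has
positive weight, so the largest weight $\Delta _{i}$ of a path from $i$,
possibly empty, is in $[0,\varepsilon ]$. The inequalities
$\Delta _{i}\geq \rho _{i}(i)-\rho _{i}(k)+\Delta _{k}$ say that $t+\Delta $ is
envy free.
\end{proof}

\paragraph{Notation}

The iterated logarithm $\log ^{\ast }n$ is the number of times we must apply
$\log _{2}$ to $n$ to reach at most $1$; it does not exceed $5$ for
$n\leq 2^{65536}$. We write $(z)_{+}=\max \{z,0\}$. On the circle $\T=\R/\Z$,
convolution is written $\ast $, and the Fourier coefficients of $G$ are
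$\widehat{G}(\nu )=\int_{\T}G(\tau )\exp (-2\pi \sqrt{-1}\,\nu \tau )d\tau $.

\section{The main results}

Throughout, $C=25000$. We make no effort to optimise the constants.

\begin{theorem}
At every profile in $\mathcal{L}^{N}$ there is an envy free allocation
$(\pi ,t)$ and an agent $i^{\ast }$ such that
\begin{equation*}
0\leq t_{i}\leq 400\text{ for all }i\neq i^{\ast }\text{ , and }
|t_{i^{\ast }}|\leq Cn\log ^{\ast }n
\end{equation*}
If the objects are bads, we also have $t_{i^{\ast }}\geq 0$.
\end{theorem}

Subtracting the average of $t$ from each coordinate at most doubles
$\sum_{N}|t_{i}|$, hence:

\begin{corollary}
At every profile in $\mathcal{L}^{N}$ there is an envy free allocation with
balanced transfers such that $\sum_{N}|t_{i}|=O(n\log ^{\ast }n)$. If the objects
are bads, there is one with a total subsidy $O(n\log ^{\ast }n)$.
\end{corollary}

Both bounds are optimal up to the factor $\log ^{\ast }n$, even for identical
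additive utilities, where Envy Freeness makes all agents equally well off. With
$\lfloor \frac{n}{2}\rfloor $ goods worth a dollar each, at least half of the
agents get no good and a transfer of at least $\frac{1}{3}$, so
$\sum_{N}|t_{i}|\geq \frac{n}{3}$. With $n-1$ bads costing a dollar each, someone
gets no bad, so the subsidies total at least $n-1$.

\begin{theorem}
Fix a profile in $\mathcal{L}^{N}$ and suppose that one of the following holds:

\noindent $i)$ for each $i$, every $n$-partition of $A$ has a share with
$u_{i}(S)\geq Cn\log ^{\ast }n$;

\noindent $ii)$ for each $i$, every $n$-partition of $A$ has a share with
$u_{i}(S)\leq -Cn\log ^{\ast }n$.

\noindent Then there is an envy free allocation in which every subsidy is
between $0$ and $700$.
\end{theorem}

Recall from \cite{BM} that $MinMax_{n}(u)$ and $MaxMin_{n}(u)$ are the smallest
and largest values of $\frac{1}{n}\sum_{k}u(S_{k})$ over $n$-partitions. So $i)$
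holds if $MinMax_{n}(u_{i})\geq Cn\log ^{\ast }n$ for all $i$, and $ii)$ holds if
$MaxMin_{n}(u_{i})\leq -Cn\log ^{\ast }n$ for all $i$. For instance $i)$ holds
when utilities are subadditive and $u_{i}(A)\geq Cn^{2}\log ^{\ast }n$. It also
holds when all marginal utilities are at least $\eta >0$ and
$m\geq \frac{C}{\eta }n^{2}\log ^{\ast }n$.

\section{The wheel}

We split $N$ into a set $J$ of one or two \textit{jokers} and a non empty set $R$
of \textit{regular} agents. The wheel has $s=|R|+1$ \textit{seats}, indexed by
$j\in \Z_{s}$.

\subsection{Tiers and parameters}

Set $s_{1}=s$, and as long as $s_{\ell }\geq 2$ define
\begin{equation*}
k_{\ell }=\lceil \sqrt{s/s_{\ell }}\rceil +2\text{ \ ; \ }
s_{\ell +1}=\lceil 2^{-k_{\ell }}s_{\ell }\rceil \text{ \ ; \ }
n_{\ell }=s_{\ell }-s_{\ell +1}
\end{equation*}
As $s_{\ell +1}\leq s_{\ell }/2$, we reach $s_{L+1}=1$ for some $L$. We partition
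$R$ arbitrarily into \textit{tiers} $R_{1},\cdots ,R_{L}$ of sizes
$n_{1},\cdots ,n_{L}$. Then
\begin{equation}
n_{\ell }\leq (1-2^{-k_{\ell }})s_{\ell }\text{ \ ; \ }
\sum_{\ell }n_{\ell }k_{\ell }<10s\text{ \ ; \ }L\leq 3\log ^{\ast }n
\label{tiers}
\end{equation}
The first inequality is clear. The second follows from
$n_{\ell }k_{\ell }\leq \sqrt{ss_{\ell }}+3s_{\ell }$ and
$s_{\ell }\leq 2^{1-\ell }s$. For the third, put $z_{\ell }=\sqrt{s/s_{\ell }}$.
If $\ell <L$ then $s_{\ell +1}\leq 2^{1-k_{\ell }}s_{\ell }$, so
$z_{\ell +1}\geq z_{\ell }2^{(z_{\ell }+1)/2}$. Thus, if $L\geq 2$, we have
$z_{2}\geq 2$ and $z_{\ell +1}/2\geq 2^{z_{\ell }/2}$ for $2\leq \ell <L$.
Because $z_{L}\leq n$ this gives $L\leq \log ^{\ast }n+2$.

Next we choose a prime $p>\max \{m,s\}$ and set
\begin{equation*}
K=7p\text{ \ ; \ }\delta =\frac{160L}{p}\text{ \ ; \ }
q_{0}=\lfloor \frac{p}{6L}\rfloor \text{ \ ; \ }q=\lfloor \frac{p}{10s}\rfloor
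\end{equation*}
We take $p$ so large that $\delta <\frac{1}{4s}$, $\ q_{0},q\geq 4$,
$\ \frac{2}{q_{0}}\leq \frac{13L}{p}$ and $\frac{2}{qs}\leq \frac{21}{p}$. Then
\begin{equation}
\frac{2}{q_{0}}+\frac{2L}{qs}+\frac{1}{p}<\frac{\delta }{4}  \label{radius}
\end{equation}
The size of $p$ will have no effect on our bounds.

\subsection{Placing the objects}

Each object $a$ will occupy a subset $U_{a}$ of $\T$. When the wheel stops at the
angle $\tau $, seat $j$ is at $\tau +\frac{j}{s}$ and is offered, roughly, the
objects occupying this point.

Let $E$ be the join of $K+1$ copies of $\Z_{p}$. A point $e\in E$ is a list of
weights $\theta _{0},\cdots ,\theta _{K}\geq 0$ summing to $1$, with a label
$c_{k}\in \Z_{p}$ for each positive $\theta _{k}$. The group $\Z_{p}$ acts on $E$
by shifting all labels.

Given $e$, cut $[0,m]$ into consecutive intervals of lengths
$m\theta _{0},\cdots ,m\theta _{K}$. Let $\theta _{ka}$ be the length of the
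overlap of the $k$-th interval with $[a-1,a]$. Starting from
$U_{a}=\varnothing $, we perform one \textit{stroke} for each $k$ such that
$\theta _{ka}>0$, in increasing order. With
\begin{equation*}
\rho =\frac{1}{2s}\cdot \frac{\theta _{ka}}{\theta _{0a}+\cdots +\theta _{ka}}
\end{equation*}
the stroke first erases from $U_{a}$ all points at distance at most $\rho $ from
$\frac{c_{k}}{p}+\frac{1}{s}\Z$. Then, if $\rho >\delta $, it adds the open arc
with centre $\frac{c_{k}}{p}$ and radius $\rho -\delta $.

The \textit{phase} of a point of $\T$ is its class in $\R/\frac{1}{s}\Z$, a circle
of length $\frac{1}{s}$.

\begin{lemma}
$i)$ The indicator of $U_{a}$ depends continuously on $e$ in $L^{1}(\T)$.
Shifting all labels by $1$ rotates $U_{a}$ by $\frac{1}{p}$.

\noindent $ii)$ The difference of two points of $U_{a}$ is at distance more than
$\delta $ from each of $\frac{1}{s},\cdots ,\frac{s-1}{s}$.

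\noindent $iii)$ The sets $U_{a}$ are finite unions of arcs, with at most $32p$
endpoints in all. The measure of the set of phases missed by $U_{a}$, summed
over $a$, is at most $16p\delta $.
\end{lemma}

The proof is in subsection 9.1.

\subsection{Options}

For $c\in \Z_{p}$, \textit{cell} $c$ is the arc
$I_{c}=[\frac{c}{p},\frac{c+1}{p}]$. A parameter $\lambda \in [0,m]$ withdraws the
first $\lambda $ objects from the wheel. The presence of $a$ in cell $c$ is
\begin{equation*}
x_{ca}=p\,|U_{a}\cap I_{c}|\cdot \min \{1,(a-\lambda )_{+}\}\in [0,1]
\end{equation*}

\begin{definition}
An option in cell $c$ is a set $S$ such that
$\{a:x_{ca}>\frac{2}{3}\}\subseteq S\subseteq \{a:x_{ca}\geq \frac{1}{3}\}$.
\end{definition}

For a set function $\varphi $ we write
\begin{equation*}
\overline{\varphi }(c)=3\int_{1/3}^{2/3}\varphi (\{a:x_{ca}>\xi \})\,d\xi
\end{equation*}
This is an average of $\varphi $ over options in cell $c$, and it is continuous
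in $x$ and $\varphi $. The \textit{activity} of cell $c$ is
\begin{equation*}
d(c)=\sum_{a\in A}\min \{1,\ 3(x_{ca}+x_{c+1,a}),\ 3(2-x_{ca}-x_{c+1,a})\}
\end{equation*}
Suppose $a$ belongs to some but not all of the options in cells $c$ and $c+1$.
Then $\frac{1}{3}\leq x_{ca}+x_{c+1,a}\leq \frac{5}{3}$, so $a$ contributes $1$ to
$d(c)$. Hence any two of these options differ by at most $d(c)$ objects.

Conversely, $a$ contributes nothing unless $U_{a}$ has an endpoint in the
interior of $I_{c}\cup I_{c+1}$, or $0<a-\lambda <1$. By Lemma 2 $iii)$,
\begin{equation}
\sum_{c}d(c)\leq Dp\text{ , where }D=65  \label{activity}
\end{equation}

\section{Balancing the wheel}

\subsection{Two tools}

The first tool combines the theorems of Brouwer and Borsuk--Ulam.

\begin{lemma}
Let $Q$ be a product of at least two compact intervals, on which $\Z_{p}$ acts
trivially. Let $V$ be a real representation of $\Z_{p}$ of dimension less than
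$K$, with no non zero fixed vector. If $\Phi :Q\times E\rightarrow V$ is
continuous and equivariant, and $M:Q\times E\rightarrow Q$ is continuous and
invariant, then $\Phi (z,e)=0$ and $M(z,e)=z$ for some $(z,e)$.
\end{lemma}

The second says that a non negative function without low frequencies has local
averages almost as large as its mean.

\begin{lemma}
For integers $b\geq 4$ and $k\geq 3$ there is a bounded probability density
$\kappa ^{b,k}$, supported in $[-\frac{2}{b},\frac{2}{b}]$, with the following
property. If $G\geq 0$ is bounded and measurable on $\T$, $\int G>0$, and
$\widehat{G}(\nu )=0$ for $1\leq \nu \leq kb$, then
$\kappa ^{b,k}\ast G>(1-2^{-k})\int G$ everywhere.
\end{lemma}

The proofs are in subsections 9.2 and 9.3. We set $\kappa _{0}=\kappa ^{q_{0},3}$.
For $1\leq \ell \leq L$ we let $\kappa _{\ell }$ be the density
$\kappa ^{q,k_{\ell }}$ compressed by the factor $s$, so that its support is in
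$[-\frac{2}{qs},\frac{2}{qs}]$.

\subsection{Demands and supplies}

Let $B=2m+2$. Agent $i\in R_{\ell }$ has a \textit{handicap}
$w_{i}=\alpha _{\ell }+\beta _{i}$, where $\alpha _{\ell }\in [0,2B]$ and
$\beta _{i}\in [0,B]$. Let $Q$ be the box of all parameters
$z=(\lambda ,\alpha ,\beta )$. From now on a \textit{wheel} is a point of
$Q\times E$. Put
\begin{equation*}
f(S)=\max_{i\in R}\{u_{i}(S)-w_{i}\}
\end{equation*}
and say that $i\in R$ \textit{wins} $S$ if $u_{i}(S)-w_{i}\geq f(S)-\frac{1}{n}$.
As $|u_{i}|\leq m$, an agent whose handicap exceeds another one by $B$ or more
wins nothing.

Let the numbers $g_{i}(S)$, $i\in R$, be proportional to
$(u_{i}(S)-w_{i}-f(S)+\frac{1}{n})_{+}$ and sum to $1$. Agent $i$'s
\textit{demand} is the step function $\gamma _{i}$ on $\T$ equal to
$\overline{g_{i}}(c)$ on $[\frac{c}{p},\frac{c+1}{p})$. It is positive there only
if $i$ wins some option in cell $c$. The demand of tier $\ell $ is
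$H_{\ell }=\sum_{R_{\ell }}\gamma _{i}$, and $\sum_{\ell }H_{\ell }=1$.

We want to give each regular agent a seat near which she wins an option. Lemma
4 delivers her due share of the seats only up to an error $2^{-k}$, at a cost in
equations proportional to $k$. A matching needs errors below $\frac{1}{n}$, and
we cannot afford such precision for everyone.

So we offer \textit{all} the seats to the first tier, which is then oversupplied
enough to tolerate a crude error. What it leaves is offered to the second tier,
and so on. Later tiers are smaller, so we can afford a larger $k$ for each of
their members. Crucially, their equations bear on the seats actually left over,
errors included.

Formally, the part of agent $i\in R_{\ell }$ in the local demand of her tier is
\begin{equation}
y_{i}=\frac{\kappa _{0}\ast \gamma _{i}+\frac{1}{n_{\ell }}
(\frac{1}{2L}-\kappa _{0}\ast H_{\ell })_{+}}
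{\max \{\kappa _{0}\ast H_{\ell },\frac{1}{2L}\}}  \label{y}
\end{equation}
The second term in the numerator ensures $\sum_{R_{\ell }}y_{i}=1$ at every
wheel. Starting from $r_{1}=1$, we define for $\ell =1,\cdots ,L$ and
$i\in R_{\ell }$
\begin{equation}
G_{i}(\tau )=\sum_{j\in \Z_{s}}(r_{\ell }y_{i})(\tau +\tfrac{j}{s})
\text{ \ ; \ }\sigma _{i}=\kappa _{\ell }\ast G_{i}  \label{G}
\end{equation}
\begin{equation}
r_{\ell +1}=\sum_{i\in R_{\ell }}\Big(1-\frac{1}{\max \{\sigma _{i},1\}}\Big)
\cdot \big(\kappa _{\ell }\ast (r_{\ell }y_{i})\big)  \label{r}
\end{equation}
Here $r_{\ell }(\tau )$ is the fraction of a seat at $\tau $ still vacant when
tier $\ell $ is served. The \textit{supply} $\sigma _{i}$ is the total amount of
seats offered to $i$, out of which she keeps one unit.

\begin{definition}
A wheel is balanced if

\noindent (B1) $d(c)$, $\overline{f}(c)$, and $\overline{u_{h}}(c)$ for each joker
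$h$, are independent of $c$;

\noindent (B2) $\widehat{H_{\ell }}(\nu )=0$ for all $\ell $ and
$1\leq \nu \leq 3q_{0}$;

\noindent (B3) $\widehat{G_{i}}(s\nu )=0$ for all $\ell $, $i\in R_{\ell }$ and
$1\leq \nu \leq k_{\ell }q$;

\noindent (B4) $\int H_{\ell }=\frac{1}{L}$ for all $\ell $;

\noindent (B5) $\int G_{i}$ is the same for all agents of a given tier.
\end{definition}

By Lemma 4, (B2) and (B4) imply $\kappa _{0}\ast H_{\ell }>\frac{1}{2L}$, so that
(\ref{y}) simplifies to
\begin{equation}
y_{i}=\frac{\kappa _{0}\ast \gamma _{i}}{\kappa _{0}\ast H_{\ell }}  \label{y2}
\end{equation}

\begin{proposition}
For every continuous invariant function $\chi :Q\times E\rightarrow \R$ there is a
balanced wheel at which $\chi >0$ implies $\lambda =m$, and $\chi <0$ implies
$\lambda =0$.
\end{proposition}

\begin{proof}
The functions $\gamma _{i},y_{i},G_{i},r_{\ell }$ depend continuously on the wheel
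in the uniform norm. Shifting the labels by $1$ rotates each of them by
$\frac{1}{p}$, because the operations in (\ref{y})--(\ref{r}) commute with
rotations.

Let $\Phi $ list the deviations from their means of the functions in (B1), and
the Fourier coefficients in (B2) and (B3). The group permutes each zero sum
vector of deviations cyclically. It multiplies each Fourier coefficient by a
$p$-th root of unity, which is non trivial because $3q_{0}$, $s$ and $k_{\ell }q$
are all smaller than $p$. So $\Phi $ is equivariant and its target has no non
zero fixed vector. By (\ref{tiers}) the real dimension of the target is at most
\begin{equation*}
4(p-1)+6Lq_{0}+2q\sum_{\ell }n_{\ell }k_{\ell }<7p=K
\end{equation*}

Define $M$ by adding $\chi $ to $\lambda $, the excess
$\int H_{\ell }-\frac{1}{L}$ to $\alpha _{\ell }$, and the excess of $\int G_{i}$
over the average in $i$'s tier to $\beta _{i}$, then projecting each coordinate
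on its interval. Lemma 3 gives a wheel satisfying (B1)--(B3) and fixed by $M$. At
this wheel a coordinate with a positive increment is at its upper bound, and one
with a negative increment is zero. This proves the claim about $\chi $.

The excesses of the tiers sum to zero. If they are not all zero, some tier
$\ell $ has a positive excess and $\alpha _{\ell }=2B$, while another has
$\alpha _{\ell ^{\prime }}=0$. Then tier $\ell $ wins nothing, so $H_{\ell }=0$, a
contradiction. This proves (B4), and hence (\ref{y2}).

Similarly, if (B5) fails, some agent $i$ has a positive excess and
$\beta _{i}=B$, while another agent of her tier has $\beta _{i^{\prime }}=0$. Then
$\gamma _{i}=0$, so $y_{i}=0$ by (\ref{y2}) and $G_{i}=0$, again a contradiction.
\end{proof}

\subsection{Matching agents to seats}

Say that a cell is \textit{within} $\rho $ of a point if it is contained in the
open arc of radius $\rho $ around this point.

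\begin{proposition}
Fix a balanced wheel and an angle $\tau $. Link agent $i\in R$ to seat $j$ if she
wins an option in some cell within $\frac{\delta }{4}$ of $\tau +\frac{j}{s}$. Then
every non empty $X\subseteq R$ is linked to at least $|X|+1$ seats.
\end{proposition}

\begin{proof}
We show by induction on $\ell =1,\cdots ,L+1$ that there are functions
$\mu _{i}\geq 0$ on $\T$, one for each $i\in R_{1}\cup \cdots \cup R_{\ell -1}$,
such that for all $\tau $:

\noindent $(a)$ $\sum_{j}\mu _{i}(\tau +\frac{j}{s})=1$;

\noindent $(b)$ $\sum_{i}\mu _{i}(\tau )=1-r_{\ell }(\tau )$, and
$r_{\ell }(\tau )>0$;

\noindent $(c)$ if $\mu _{i}(\tau )>0$, then $\gamma _{i}$ is positive at some point
at distance at most $\frac{2}{q_{0}}+\frac{2(\ell -1)}{qs}$ from $\tau $.

For $\ell =1$ this is trivial. Assume it holds for some $\ell \leq L$. By $(a)$ and
$(b)$,
\begin{equation*}
\sum_{i\in R_{\ell }}G_{i}(\tau )=\sum_{j}r_{\ell }(\tau +\tfrac{j}{s})
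=s-(n_{1}+\cdots +n_{\ell -1})=s_{\ell }
\end{equation*}
so (B5) gives $\int G_{i}=s_{\ell }/n_{\ell }$ for $i\in R_{\ell }$. The function
$G_{i}$ has period $\frac{1}{s}$, and by (B3) Lemma 4 applies to
$\tau \rightarrow G_{i}(\tau /s)$. With (\ref{tiers}) this yields
\begin{equation*}
\sigma _{i}>(1-2^{-k_{\ell }})\frac{s_{\ell }}{n_{\ell }}\geq 1
\text{ everywhere}
\end{equation*}
For the agents of earlier tiers replace $\mu _{i}$ by
$\kappa _{\ell }\ast \mu _{i}$, and for $i\in R_{\ell }$ put
\begin{equation*}
\mu _{i}=\frac{\kappa _{\ell }\ast (r_{\ell }y_{i})}{\sigma _{i}}
\end{equation*}
Property $(a)$ survives convolution. It holds for $i\in R_{\ell }$ by (\ref{G}),
because $\sigma _{i}$ has period $\frac{1}{s}$. As $\sum_{R_{\ell }}y_{i}=1$, the
new functions sum to
\begin{equation*}
1-\kappa _{\ell }\ast r_{\ell }+\sum_{i\in R_{\ell }}
\frac{\kappa _{\ell }\ast (r_{\ell }y_{i})}{\sigma _{i}}=1-r_{\ell +1}
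\end{equation*}
and $r_{\ell +1}>0$ since $r_{\ell }>0$ and all $\sigma _{i}>1$. Property $(c)$
follows from (\ref{y2}) and the supports of the kernels. This completes the
induction.

Take $\ell =L+1$. By $(c)$ and (\ref{radius}), $\mu _{i}(\tau +\frac{j}{s})>0$ only
if $i$ is linked to $j$. If $Y$ is the set of seats linked to $X$, then $(a)$ and
$(b)$ give
\begin{equation*}
|X|=\sum_{j\in Y}\sum_{i\in X}\mu _{i}(\tau +\tfrac{j}{s})
\leq \sum_{j\in Y}\big(1-r_{L+1}(\tau +\tfrac{j}{s})\big)<|Y|\qedhere
\end{equation*}
\end{proof}

\section{From the wheel to envy free allocations}

\subsection{Seatings and their prices}

\begin{definition}
A seating at the angle $\tau $ picks for each seat $j$ a cell within
$\frac{\delta }{2}$ of $\tau +\frac{j}{s}$ and an option $S_{j}$ in this cell, and
places the regular agents on distinct seats so that each wins the option of her
seat. Its remainder is $W=A\diagdown \bigcup_{j}S_{j}$.
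\end{definition}

Exactly one seat is unoccupied; we call it \textit{free}. By Lemma 2 $ii)$ the
options $S_{j}$ are pairwise disjoint. By Proposition 2 and Hall's theorem, a
balanced wheel has a seating at every angle.

\begin{lemma}
A balanced wheel with $\lambda =0$ has a seating such that
\begin{equation*}
|W|\leq \Lambda \text{ , where }\Lambda =23040\,n\log ^{\ast }n
\end{equation*}
\end{lemma}

\begin{proof}
Call $a$ \textit{safe} at $\tau $ if for some $j$ the set $U_{a}$ contains the open
arc of radius $\frac{\delta }{2}$ around $\tau +\frac{j}{s}$. Then $a\in S_{j}$ in
every seating at $\tau $. If $a$ is not safe, the phase of $\tau $ is missed by
$U_{a}$, or is at distance at most $\frac{\delta }{2}$ from the phase of an
endpoint of $U_{a}$. By Lemma 2 $iii)$ the average over $\tau $ of the number of
unsafe objects is at most $s(16p\delta +32p\delta )=7680\,sL\leq \Lambda $.
\end{proof}

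We now bring in the jokers. At any wheel, set
$\omega _{i}=w_{i}+\frac{1}{p}\sum_{c}\overline{f}(c)$ for $i\in R$ and
$\omega _{h}=2D+\frac{1}{p}\sum_{c}\overline{u_{h}}(c)$ for $h\in J$. The
\textit{price} of a set $S$ is
\begin{equation*}
P(S)=\max_{i\in N}\{u_{i}(S)-\omega _{i}\}
\end{equation*}
and an agent reaching this maximum is a \textit{top bidder} for $S$. Adding an
object changes the price by at most $1$.

At a balanced wheel, (B1) and (\ref{activity}) give $d(c)\leq D$ for all $c$. So
at any option $S$, the values $f(S)$ and $u_{h}(S)$ are within $D$ of the
constants $\overline{f}$ and $\overline{u_{h}}$. Therefore, for every option $S$ and
joker $h$,
\begin{equation}
-3D\leq u_{h}(S)-\omega _{h}\leq -D\leq \max_{i\in R}\{u_{i}(S)-\omega _{i}\}
=P(S)\leq D  \label{price}
\end{equation}

Given a partition, attach to each share $S$ the cash $D-P(S)$. No share with its
cash is then worth more than $D+\omega _{i}$ to agent $i$. By (\ref{price}) an
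agent's envy is at most
\begin{equation}
\begin{array}{cl}
0 & \text{if she is a top bidder for her share;} \\
1/n & \text{if she is regular and her share is an option that she wins;} \\
4D & \text{if she is a joker and her share is an option.}
\end{array}
\label{envy}
\end{equation}

\subsection{One joker: proof of Theorem 1}

Take one joker, so that $s=n$. Proposition 1 with $\chi =-1$ gives a balanced
wheel with $\lambda =0$, and Lemma 5 a seating with $|W|\leq \Lambda $. Let $S$ be
the option of the free seat. Replacing it by $S\cup W$ produces an $n$-partition
of $A$.

Give $S\cup W$ to one of its top bidders. If she is regular, give the option of
her seat to the joker. All other regular agents keep their options. By
(\ref{envy}) the envies sum to at most $4D+1$. By (\ref{price}) the cash attached
to an option is in $[0,2D]$.

Lemma 1 now gives an envy free allocation in which the $n-1$ shares that are
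options carry cash in $[0,6D+1]=[0,391]$. The cash attached to $S\cup W$ is within
$\Lambda $ of this interval, and $\Lambda +391\leq Cn\log ^{\ast }n$. If the objects
are bads, $P(S\cup W)\leq P(S)\leq D$, so this cash is non negative.
$\blacksquare $\smallskip

\textbf{Remark 1} Suppose we give the free seat to the joker and spread $W$
evenly over the $n$ shares. By (\ref{price}) we obtain, at any profile in
$\mathcal{L}^{N}$, an allocation \textit{without money} where every envy is at most
$2D+1+2\lceil \Lambda /n\rceil =O(\log ^{\ast }n)$.

\subsection{Two jokers: proof of Theorem 2}

With two jokers the remainder is a share in its own right. To tune its price we
move between seatings by small steps.

\begin{lemma}
Any two seatings of a balanced wheel are joined by a sequence of seatings in which
consecutive remainders differ by at most $D$ objects.
\end{lemma}

\begin{proof}
Fix first the angle $\tau $. We use two moves. The first replaces the option of the
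free seat by another one in the same or an adjacent admissible cell; it changes
$W$ by at most $D$ objects. By repeating it we can install any admissible cell and
option at the free seat. The second lets an agent who wins the free option move to
the free seat; it does not change $W$. Call agent $i$ \textit{eligible} for seat
$j$ if she wins an option admissible at $j$.

Fix a target seating at $\tau $, with free seat $j_{0}$. A seat $j\neq j_{0}$ is
\textit{correct} if its cell, option and occupant are those of the target.
\textit{Filling} is the following procedure: while the free seat is not $j_{0}$,
install its target cell and option and move its target occupant there. Each step
makes one more seat correct and spoils none, so filling ends, with $j_{0}$ free.

Suppose that $j_{0}$ is free and some seat is incorrect. Consider paths
$j_{0},j_{1},\cdots ,j_{b}$ where the occupant $i_{k}$ of $j_{k}$ is eligible for
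$j_{k-1}$. Every seat is reached by such a path. Otherwise the occupants of the
unreached seats would be eligible only for those seats, contradicting Proposition
2.

Take a shortest path to an incorrect seat $j_{b}$, so that
$j_{1},\cdots ,j_{b-1}$ are correct. Move $i_{k}$ to $j_{k-1}$ for
$k=1,\cdots ,b$, then fill. The first step of filling corrects $j_{b}$. Filling
moves agents only to their target seats, and it ends only when $i_{1}$ leaves
$j_{0}$. If $b>1$ she has then returned to $j_{1}$, which $i_{2}$ must have left; if
$b>2$ this agent has returned to $j_{2}$; and so on. Thus $j_{1},\cdots ,j_{b-1}$
are correct again and the number of correct seats has increased. We repeat until
all are correct, and finally adjust the option at $j_{0}$.

So all seatings at $\tau $ are joined. By Proposition 2 one of them uses only cells
within $\frac{\delta }{4}$ of the points $\tau +\frac{j}{s}$. It is also a seating
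at every angle closer than $\frac{\delta }{4}$ to $\tau $. As $\T$ is connected, the
lemma follows.
\end{proof}

\textbf{Proof of Theorem 2} Let $n=2$. As $S$ grows from $\varnothing $ to $A$, the
difference $u_{1}(S)-u_{1}(A\diagdown S)$ goes from $-u_{1}(A)$ to $u_{1}(A)$ by
steps of at most $2$, so at some point it is in $[-1,1]$. Let agent 2 choose
between these two shares, and apply Lemma 1 with $\varepsilon =1$.

Let $n\geq 3$ and take two jokers, so that $s=n-1$. The options and the remainder of
a seating form an $n$-partition of $A$. Let $Z_{+}$ be the set of balanced wheels
having a seating with $P(W)\geq 0$, and $Z_{-}$ the set of those having one with
$P(W)\leq 0$. These sets are invariant, and every balanced wheel is in one of them.
They are closed, because there are finitely many choices of cells, options and
occupants, and each is a seating on a closed set of wheels.\smallskip

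\textit{Step 1: }$Z_{+}$\textit{\ meets }$Z_{-}$\textit{.} Assume $i)$. At a
balanced wheel with $\lambda =m$ all options are empty, so $W=A$ and
$P(\varnothing )=0$. By $i)$ applied to the partition
$\{A,\varnothing ,\cdots ,\varnothing \}$, all $u_{i}(A)$ are positive. So
$P(A)\geq 0$ and the wheel is in $Z_{+}$.

At a balanced wheel with $\lambda =0$ take the seating of Lemma 5. For each $i$ we
have $u_{i}(W)\leq \Lambda $, so the share promised by $i)$ is an option $S_{j}$,
with $u_{i}(S_{j})\geq u_{i}(W)+3D$. Hence
$u_{i}(W)-\omega _{i}\leq P(S_{j})-3D<0$ for all $i$, and the wheel is in $Z_{-}$.

If $Z_{+}$ and $Z_{-}$ were disjoint, we could choose a continuous $\chi $ equal to
$1$ on $Z_{-}$ and to $-1$ on $Z_{+}$, and make it invariant by averaging over
$\Z_{p}$. The wheel given by Proposition 1 would be in $Z_{-}$ with $\lambda =m$, or
in $Z_{+}$ with $\lambda =0$. Either way it would be in both sets, a contradiction.

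Under $ii)$ the two ends are exchanged. If $\lambda =m$ then $P(A)\leq 0$, because
all $u_{i}(A)$ are negative. If $\lambda =0$, in the seating of Lemma 5 a joker $h$
has an option with $u_{h}(S_{j})\leq u_{h}(W)-3D$. By (\ref{price}),
$P(W)\geq u_{h}(W)-\omega _{h}\geq 0$. We conclude as before, with the signs of
$\chi $ reversed.\smallskip

\textit{Step 2: the allocation.} Fix a wheel in $Z_{+}\cap Z_{-}$. By Lemma 6 it has
a seating with $|P(W)|\leq D$. Give $W$ to one of its top bidders, and let the other
regular agents keep their options. The one or two jokers still without a share take
the remaining options. All $n$ shares carry cash in $[0,2D]$, and by (\ref{envy})
the envies sum to at most $8D+1$. Lemma 1 gives envy free subsidies in
$[0,10D+1]=[0,651]$. $\blacksquare $

\section{Conclusion}

Arbitrary externalities across objects hardly increase the balanced transfers that
Envy Freeness requires. In the worst case the average payment is between a constant
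and $O(\log ^{\ast }n)$, whatever the number of objects. When shares are large, a
constant per agent is enough, as it is for additive utilities.

Two gaps remain. The first is the factor $\log ^{\ast }n$, which we pay because each
of the $L$ tiers must win an option near every seat. The second concerns subsidies
for goods when shares are small. There the exceptional agent of Theorem 1
\textit{pays}, and we cannot turn this payment into subsidies without raising
everyone's cash. So the question of a linear total subsidy for all monotone profiles
is still open. By Theorem 2, a superlinear lower bound would need profiles where some
agent's MinMax utility is below $Cn\log ^{\ast }n$.

Our proofs give neither a polynomial algorithm nor an efficient allocation. The
second limitation is unavoidable: even with additive utilities, efficiency and Envy
Freeness together can require transfers growing linearly in $m$ \cite{NSV}.

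\section{Appendix: missing proofs}

\subsection{Proof of Lemma 2}

\textit{Statement }$i)$. Equivariance is clear. It is enough to check continuity on
each simplex of $E$, where the labels are fixed. The result of a stroke is continuous
in $L^{1}$ as a function of the current set and of $\rho $, and a stroke with
$\rho =0$ has no effect up to a null set.

Fix $e$ and $a$, and let $k_{0}$ be the first index with $\theta _{k_{0}a}>0$. For
$k\geq k_{0}$ the radius $\rho $ is continuous at $e$, as its denominator is
positive. Near $e$ there may be strokes before $k_{0}$. But the radius of stroke
$k_{0}$ tends to $\frac{1}{2s}$, so it erases their effect except on a set of
vanishing measure.\smallskip

\textit{Statement }$ii)$. We use induction on the strokes. Two points of the new arc
are less than $\frac{1}{s}-2\delta $ apart. A point of the new arc and a surviving old
point have phases more than $\rho -(\rho -\delta )=\delta $ apart.\smallskip

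\textit{Statement }$iii)$. There are at most $K+m\leq 8p$ pairs $(k,a)$ with
$\theta _{ka}>0$, hence at most $8p$ strokes. By $ii)$ distinct points of $U_{a}$ have
distinct phases. A stroke erases a single arc of phases, so it splits at most one arc
of $U_{a}$, and it adds at most one arc. Each stroke thus adds at most four
endpoints. The first stroke on $a$ has $\rho =\frac{1}{2s}$ and leaves a set of phases
of measure $2\delta $ uncovered. Each later stroke increases this measure by at most
$2\delta $. $\blacksquare $

\subsection{Proof of Lemma 3}

We use two standard facts; see \cite{Ma}, chapter 6, and \cite{tD}.

\noindent (F1) The join $E$ is $(K-1)$-connected, so every free $\Z_{p}$-complex of
dimension at most $K$ has an equivariant map to $E$.

\noindent (F2) The Lefschetz number of an equivariant self map of a finite
$\Z_{p}$-complex is congruent modulo $p$ to that of its restriction to the fixed set.
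(The free cells contribute multiples of $p$ to each trace.)

Let $V^{\prime }=V\oplus \mathbb{C}$, where $\Z_{p}$ acts on $\mathbb{C}$ by the
$p$-th roots of unity, with an invariant Euclidean norm. Its unit sphere $\Sigma $ is
free and has dimension at most $K$. By (F1) we may replace $E$ by $\Sigma $.

Write $Q=[-1,1]^{b}$, and extend $\Phi $ and $M$ to $[-2,2]^{b}\times \Sigma $ by first
projecting $z$ on $Q$. On the product of $[-2,2]^{b}$ and the unit ball of
$V^{\prime }$, define the continuous equivariant map
\begin{equation*}
\Psi (z,\rho e)=\big(z-\rho M(z,e),\ \rho \Phi (z,e)\big)\in \R^{b}\oplus V
\text{ , \ for }e\in \Sigma ,\ 0\leq \rho \leq 1
\end{equation*}

Suppose the lemma fails. Then $\Psi $ does not vanish on the boundary of this product.
Indeed, if its first component is zero then $z\in Q$, so on the boundary $\rho =1$ and
$M(z,e)=z$, whence $\Phi (z,e)\neq 0$.

After radial normalisation, $\Psi $ gives an equivariant self map of the unit sphere of
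$\R^{b}\oplus V^{\prime }$. It is not onto, because its values are in
$\R^{b}\oplus V$. So it is null homotopic and its Lefschetz number is $1$. On the fixed
set, the unit sphere of $\R^{b}$, it is the identity, with Lefschetz number $0$ or $2$.
This contradicts (F2). $\blacksquare $

\subsection{Proof of Lemma 4}

The function $F(\xi )=(\sin \pi b\xi /\sin \pi \xi )^{2}$ is a non negative
trigonometric polynomial of degree $b-1$ and mean $b$. We have
$F\geq (2b/\pi )^{2}$ for $|\xi |\leq \frac{1}{2b}$, and $F\leq (b/4)^{2}$ for
$\frac{2}{b}\leq |\xi |\leq \frac{1}{2}$. In particular
\begin{equation*}
I=\int F^{k}\geq \frac{1}{b}\Big(\frac{2b}{\pi }\Big)^{2k}
\end{equation*}
Let $\kappa ^{b,k}$ be the restriction of $F^{k}$ to $[-\frac{2}{b},\frac{2}{b}]$
divided by its integral, which is at most $I$.

Normalise $\int G=1$. The hypothesis on $\widehat{G}$ gives $F^{k}\ast G=I$ and
$F\ast G=b$. As $G\geq 0$, for every $\tau $
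\begin{equation*}
\int_{2/b<|\xi |\leq 1/2}F^{k}(\xi )G(\tau -\xi )\,d\xi
\leq \Big(\frac{b}{4}\Big)^{2k-2}b\leq 16\Big(\frac{\pi }{8}\Big)^{2k}I<2^{-k}I
\end{equation*}
where the last inequality holds because $16(\pi ^{2}/32)^{3}<1$ and $k\geq 3$. So the
integral over $|\xi |\leq \frac{2}{b}$ exceeds $(1-2^{-k})I$, as required.
$\blacksquare $

\end{document}
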